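\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\biric}{\mathrm{BiRic}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}^{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sign}

\title{The sharp constant in a vanishing theorem\\ for $L^{2}$ harmonic one-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a complete non-compact manifold of dimension $n\geq3$ has no
non-zero $L^{2}$ harmonic one-form if it satisfies a weighted Poincar\'e
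inequality with weight $q$ and $\ric\geq-aq$ with $0<a<\frac{n-1}{n-2}$. The
weight is arbitrary. This replaces the constant $\frac{n}{n-1}$ of Li-Wang, Lam
and Vieira by the optimal one. We also prove a rigidity theorem at the optimal
constant. It implies that, for every $n\geq3$, a complete $\frac{n-2}{n}$-stable
minimal hypersurface in $\R^{n+1}$ has one end or is a catenoid.
\end{abstract}

\section{Introduction}

The Bochner technique turns lower bounds for the Ricci curvature into
restrictions on harmonic one-forms, and hence on topology. On a complete
non-compact Riemannian manifold $M$ it is usually applied to the space $\Ha(M)$
of $L^{2}$ harmonic one-forms. This space contains the differential of every
harmonic function of finite energy, and by the work of Li and Tam \cite{LT} it is
non-zero as soon as $M$ has two non-parabolic ends.

Some negative curvature can be allowed if it is balanced by the spectrum. Let
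$\lambda_{1}(M)$ denote the bottom of the spectrum of $-\Delta$.

\begin{thm*}[Li-Wang \cite{LW1}]
Let $M^{n}$ be complete, with $\lambda_{1}(M)>0$ and $\ric\geq-a\lambda_{1}(M)$,
where $0<a<\frac{n}{n-1}$. Then $\Ha(M)=0$.
\end{thm*}

One may replace the number $\lambda_{1}(M)$ by a continuous function $q$. We say
that $M$ satisfies a weighted Poincar\'e inequality with weight $q$ if
\begin{equation}\label{wpi}
\int_{M}q\phi^{2}\leq\int_{M}|\nabla\phi|^{2}
\qquad\text{for all }\phi\in C_{c}^{\infty}(M).
\end{equation}
Lam \cite{Lam} extended the theorem above to positive weights of subquadratic
growth, and Vieira then dispensed with both conditions on the weight.

\begin{thm*}[Vieira \cite{V}]
Let $M^{n}$ be complete and non-compact. If \eqref{wpi} holds and $\ric\geq-aq$,
where $0<a<\frac{n}{n-1}$, then $\Ha(M)=0$.
\end{thm*}

The constant $\frac{n}{n-1}$ comes from testing \eqref{wpi} with the norm
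$|\omega|$ of a harmonic form. The test function $|\omega|^{\frac{n-2}{n-1}}$
formally gives the larger constant $\frac{n-1}{n-2}$, but it need not be square
integrable, and the usual cutoff argument fails. The larger constant has
therefore been reached under additional hypotheses. One can assume more
integrability of $\omega$ (see \cite{PRS}). X.~Wang \cite{W} treated conformally
compact manifolds with constant $q$. For the particular forms produced by two
non-parabolic ends, Li and Wang \cite{LW1,LW2} and Cheng and Zhou \cite{CZ}
treated weights that are constant or obey a growth condition.

Recent work on spectral Ricci bounds has also concentrated on ends. A manifold
with two ends satisfying \eqref{wpi} and $\ric\geq-aq$ is a Riemannian product if
$a<\frac{4}{n-1}$, by Antonelli, Pozzetta and Xu \cite{APX} and Catino, Mari,
Mastrolia and Roncoroni \cite{CMMR}. The same holds for $a<\frac{n-1}{n-2}$ if
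the positive part of $q$ has compact support \cite{CMMR}. For $n=3$ and $a=2$ it
is a warped product, by Mannella and Pozzetta \cite{MP}. As far as we know, for
$n\geq3$ the vanishing of the whole space $\Ha(M)$ has not been proved for any
$a>\frac{n}{n-1}$ without further assumptions.

Our main result gives it in the full range.

\begin{thm}\label{main}
Let $M^{n}$, $n\geq3$, be a complete non-compact Riemannian manifold. If
\eqref{wpi} holds and
\[
\ric\geq-aq,\qquad 0<a<\frac{n-1}{n-2},
\]
then $\Ha(M)=0$.
\end{thm}

The statement is false for $a=\frac{n-1}{n-2}$ in every dimension $n\geq3$, even
with constant $q$ (Remark \ref{sharp}). The second main theorem of \cite{V}
improves in the same way.

\begin{thm}\label{lambda}
Let $M^{n}$, $n\geq3$, be a complete Riemannian manifold satisfying \eqref{wpi}
and $\ric\geq-aq-b$, where $0<a<\frac{n-1}{n-2}$ and $b>0$. If
\[
\lambda_{1}(M)>\frac{b}{\frac{n-1}{n-2}-a},
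\]
then $\Ha(M)=0$.
\end{thm}

At the optimal constant we obtain the following rigidity theorem.

\begin{thm}\label{split}
Let $M^{n}$, $n\geq3$, be a complete non-compact Riemannian manifold satisfying
\eqref{wpi} and $\ric\geq-\frac{n-1}{n-2}\,q$. Assume one of the following:
\begin{enumerate}
\item[(i)] $\Ha(M)\neq0$ and $n\geq6$;
\item[(ii)] $\Ha(M)\neq0$ and the Ricci curvature is bounded below by a constant;
\item[(iii)] $M$ has at least two non-parabolic ends.
\end{enumerate}
Then $M=\R\times N$ with metric $dt^{2}+\rho(t)^{2}g_{N}$, where $N$ is complete
and has finite volume, and
\[
q=(n-2)\frac{\rho''}{\rho},\qquad\int_{\R}\rho^{1-n}\,dt<\infty .
\]
In case (iii) the manifold $N$ is compact.
\end{thm}

Case (ii) extends X.~Wang's theorem to all complete manifolds (Corollary
\ref{cosh}). Case (iii) removes the growth and completeness conditions on the
weight from \cite[Theorem 5.2]{LW2} and \cite[Theorem 1.2]{CZ}; for $n=3$ this
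case is contained in \cite{MP}. It also answers, in every dimension, a question
of Cheng and Zhou about the catenoid (Theorem \ref{catenoid}). We do not know
whether the restriction $n\geq6$ can be dropped in (i), and we do not consider
forms of higher degree.

The idea of the proofs is to perturb the harmonic form before cutting it off. On
a large ball we replace $\omega$ by $\xi=\omega+df$, where $f$ solves a
quasilinear equation with a small absorption term. Its principal part is close to
the Laplacian where $\xi$ is large, and may be as degenerate as the $3$-Laplacian
where $\xi$ is small. In this range of equations the flux $X$ still satisfies a
Bochner inequality with the constant $\frac{n-1}{n-2}$ (Lemma \ref{bochner}). The
parameters can be chosen so that $X$ tends to $\omega$ (Lemma \ref{converge})
while the cutoff error tends to zero (Lemmas \ref{bound} and \ref{bound2}).

Several ingredients are borrowed. The exponent $\frac{n-2}{n-1}$ is that of
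\cite{W,LW1}. Bochner formulas for $p$-harmonic forms are well known; see
\cite{DT,St}. Our absorption term plays a role similar to that of the prescribed
mean curvature of Gromov's $\mu$-bubbles, as used in \cite{APX,MP}. The proof of
Theorem \ref{split} uses a null sequence in the sense of Pinchover and Tintarev
\cite{PT}, a notion applied to spectral Ricci bounds in \cite{CMMR}.

\section{Vanishing of $L^{2}$ harmonic one-forms}

In this section $M^{n}$ is connected, complete and non-compact, $n\geq3$, and
\[
\beta=\frac{n-2}{n-1},\qquad\text{so that}\quad1\leq2\beta<2 .
\]
We identify one-forms with vector fields and write $\|\cdot\|$ for the $L^{2}$
norm. The distance from a fixed point is $r$, and $B_{R}=\{r<R\}$. Recall that
the elements of $\Ha(M)$ are closed and co-closed, and that \eqref{wpi} extends
to compactly supported $W^{1,2}$ functions.

Given $0\leq p\leq1$ and $0<\mu\leq\delta\leq1$, define
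\[
c(s)=\left(\frac{s^{2}+\mu^{2}}{s^{2}+\delta^{2}}\right)^{p/2},\qquad s\geq0 .
\]
This function satisfies
\begin{equation}\label{c1}
\frac{s}{s+\delta}\leq c(s)\leq1,\qquad
c(s)\leq2\left(\frac{\max\{s,\mu\}}{\delta}\right)^{p},\qquad
0\leq sc'(s)\leq p\,c(s).
\end{equation}
To a one-form $\xi$ we always associate
\[
s=|\xi|,\qquad X=c(s)\xi,\qquad m=|X|,\qquad w=m^{\beta}.
\]
Where $s>0$ we put $\nu=\xi/s$. We write $F_{\nu}=\langle\nabla F,\nu\rangle$ and
$\nabla^{\top}F=\nabla F-F_{\nu}\nu$. By \eqref{c1} we have
$0\leq s-m\leq s\delta/(s+\delta)$ and $m\geq s^{2}/(s+\delta)$, hence
\begin{equation}\label{c2}
|\xi-X|\leq\delta,\qquad|\xi-X|^{2}\leq\delta m .
\end{equation}
The map $\xi\mapsto X$ is smooth. Its differential is symmetric, and its
eigenvalues $c$ and $c+sc'$ lie in $[c(0),2]$.

The first lemma is the Bochner inequality for $X$. Notice that it involves no
derivative of $\theta$.

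\begin{lem}\label{bochner}
Let $\xi$ be a closed $C^{1}$ one-form on an open set $\Omega\subset M$, and
suppose $\dv X=\theta m$ with $\theta$ continuous. Then
$w\in W_{\mathrm{loc}}^{1,2}(\Omega)$. Let $\chi\geq0$ be Lipschitz with compact
support in $\Omega$, and put
\[
\phi=\chi w,\qquad E=\int_{\Omega}w^{2}\left(|\theta|\chi+|\nabla\chi|\right)^{2}.
\]
Then
\begin{equation}\label{b1}
\|\nabla\phi\|^{2}+\beta\int_{\{s>0\}}\ric(\nu,\nu)\phi^{2}
\leq E+2\|w\nabla\chi\|\,\|\nabla\phi\| .
\end{equation}
If $p<1$, the left side of \eqref{b1} is also at most $\frac{2}{1-p}E$.
\end{lem}

\begin{proof}
We work on $\{s>0\}$. Put $H=\dv\nu$ and $e=1+sc'(s)/c(s)\in[1,1+p]$, so that
$\nabla\log w=\beta e\,\nabla\log s$. Since $\xi$ is closed,
$\nabla_{\nu}\nu=\nabla^{\top}\log s$. Together with $\dv(m\nu)=\theta m$ this
gives
\begin{equation}\label{b2}
\beta wH=\beta\theta w-w_{\nu},\qquad\beta w\nabla_{\nu}\nu=\tfrac{1}{e}\nabla^{\top}w .
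\end{equation}
The endomorphism $\nabla\nu$ takes values in $\nu^{\perp}$, and its restriction
to $\nu^{\perp}$ is symmetric with trace $H$. Therefore
$\tr((\nabla\nu)^{2})\geq H^{2}/(n-1)$. Every smooth vector field $Y$ satisfies
\[
\dv\left(\nabla_{Y}Y-(\dv Y)Y\right)=\ric(Y,Y)+\tr((\nabla Y)^{2})-(\dv Y)^{2},
\]
and by approximation this holds weakly for $C^{1}$ fields. So for Lipschitz
$F\geq0$ with compact support in $\{s>0\}$,
\[
\int\ric(\nu,\nu)F\leq\int\beta H^{2}F+\langle\nabla F,H\nu-\nabla_{\nu}\nu\rangle .
\]
For $t>0$ take $F=\chi^{2}(w^{2}-t^{2})_{+}=\lambda\phi^{2}$, where
$\lambda=(1-t^{2}/w^{2})_{+}\leq1$. Multiplying by $\beta$ and using \eqref{b2}
we obtain
\begin{multline}\label{b3}
\beta\int_{\{w>t\}}\lambda\,\ric(\nu,\nu)\phi^{2}
\leq\int_{\{w>t\}}\Big(\chi^{2}(\beta\theta w-w_{\nu})^{2}\\
+2\chi\big\langle\chi\nabla w+\lambda w\nabla\chi,\,
(\beta\theta w-w_{\nu})\nu-\tfrac{1}{e}\nabla^{\top}w\big\rangle\Big).
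\end{multline}
Since $e\leq2$, the integrand on the right is at most
$-\chi^{2}|\nabla w|^{2}+C(1+\chi|\nabla w|)$ on the support of $\chi$, with $C$
independent of $t$. The left side is bounded independently of $t$. Hence
$\int_{\{w>t\}}\chi^{2}|\nabla w|^{2}$ stays bounded as $t\to0$. As $\chi$ is
arbitrary, $w\in W_{\mathrm{loc}}^{1,2}$, and $\nabla w=0$ almost everywhere on
$\{s=0\}$.

Now let $t\to0$ in \eqref{b3}, by dominated convergence, and add
$\|\nabla\phi\|^{2}$ to both sides. Since $\chi\nabla w=\nabla\phi-w\nabla\chi$,
the left side of \eqref{b1} is at most
\[
\int_{\{s>0\}}w^{2}(\beta\theta\chi+\chi_{\nu})^{2}
-\Big(\frac{2}{e}-1\Big)|\nabla^{\top}\phi|^{2}
+\frac{2}{e}\,w\langle\nabla^{\top}\phi,\nabla\chi\rangle .
\]
The first term contributes at most $E$. Moreover $\frac{2}{e}\leq2$ and
$\frac{2}{e}-1\geq\frac{1-p}{1+p}\geq0$, which proves \eqref{b1}. If $p<1$, the
last two terms contribute at most
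$\frac{1+p}{1-p}\|w\nabla\chi\|^{2}\leq\frac{1+p}{1-p}E$.
\end{proof}

Under the hypotheses of Theorem \ref{main}, the left side of \eqref{b1} is at
least $(1-a\beta)\|\nabla\phi\|^{2}$, and $0<1-a\beta<1$. In that case we
therefore have
\begin{equation}\label{cacc}
\|\nabla\phi\|\leq\frac{3}{1-a\beta}\,E^{1/2}.
\end{equation}

Next we construct forms to which the lemma applies. For $\tau>0$ let
\[
\sigma(t)=\max\{-1,\min\{1,t/\tau\}\}.
\]

\begin{lem}\label{exist}
Let $\alpha$ be a smooth closed $L^{2}$ one-form on $M$, and let $\ell$ be a
Lipschitz function on $B_{R}$ with positive infimum. There is
$f\in W_{0}^{1,2}(B_{R})\cap C^{2}(B_{R})$ such that $\xi=\alpha+df$ satisfies
\begin{equation}\label{pde}
\dv X=\frac{\sigma(f)}{\ell}\,m\qquad\text{in }B_{R},
\end{equation}
and
\begin{equation}\label{energy}
\|X\|^{2}\leq\int_{B_{R}}ms+\int_{B_{R}}\frac{f\sigma(f)}{\ell}\,m\leq\|\alpha\|^{2}.
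\end{equation}
\end{lem}

\begin{proof}
Since $M$ is non-compact, $\|df\|$ is an equivalent norm on
$W_{0}^{1,2}(B_{R})$. The map $\xi\mapsto X$ is Lipschitz and strongly monotone.
So for each $y\in L^{2}(B_{R})$ the equation $\dv X=y$ has a unique weak solution
$f\in W_{0}^{1,2}(B_{R})$, which depends continuously on $y$ in the $W^{-1,2}$
norm. By Rellich's theorem, $\mathcal{T}y=\sigma(f)m/\ell$ defines a continuous
compact map of $L^{2}(B_{R})$ into itself.

Suppose $y=t\,\mathcal{T}y$ with $0\leq t\leq1$. Then $yf\geq0$, and testing with
$f$ gives
\[
\|X\|^{2}\leq\int ms+\int yf=\int\langle X,\alpha\rangle\leq\|X\|\,\|\alpha\| .
\]
Thus $\|X\|\leq\|\alpha\|$ and $\|y\|\leq\|\alpha\|/\inf\ell$. Schaefer's fixed
point theorem yields a weak solution of \eqref{pde}, and the case $t=1$ of the
last display is \eqref{energy}.

Locally $\xi=dv$, where $v$ solves a uniformly elliptic equation in divergence
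form with smooth principal part and right side bounded by $C|dv|$. By interior
regularity (\cite[Chapter 4]{LU}, \cite{To}), $v$ is locally in $W^{2,2}$ and has
H\"older continuous gradient. The right side of \eqref{pde} is then locally
H\"older continuous, and Schauder theory gives $v\in C^{2}$.
\end{proof}

We extend $X$ by zero outside $B_{R}$. The following lemma says when these fields
approximate a given harmonic form.

\begin{lem}\label{converge}
Let $\omega\in\Ha(M)$. Consider a sequence of solutions given by Lemma
\ref{exist}, with $\ell_{j}\leq L_{j}$ for some numbers $L_{j}\geq1$, and suppose
\[
\|\alpha_{j}-\omega\|\to0,\qquad R_{j}\to\infty,\qquad\tau_{j}\to0,\qquad
\delta_{j}L_{j}\to0 .
\]
Then $X_{j}\to\omega$ in $L^{2}(M)$. In particular $w_{j}\to|\omega|^{\beta}$ in
$L_{\mathrm{loc}}^{2}(M)$.
\end{lem}

\begin{proof}
We omit the index $j$. Fix $t>0$ and put
$f^{t}=\sgn(f)(|f|-t)_{+}\in W_{0}^{1,2}(B_{R})$. We have
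$\int\langle X,df^{t}\rangle\leq0$ by \eqref{pde}, and
$\int\langle\omega,df^{t}\rangle=0$ because $\omega$ is co-closed. Hence
\[
\|df^{t}\|^{2}=\int\langle\xi-\alpha,df^{t}\rangle
\leq\int_{\{|f|>t\}}\langle\xi-X,df^{t}\rangle+\int\langle\omega-\alpha,df^{t}\rangle .
\]
Once $\tau\leq t$, inequalities \eqref{c2} and \eqref{energy} give
\[
\int_{\{|f|>t\}}|\xi-X|^{2}\leq\delta\int_{\{|f|>t\}}m\leq\frac{\delta L}{t}\|\alpha\|^{2}.
\]
So $\|df^{t}\|\to0$. If $Y$ is a smooth vector field with compact support, then
for large $j$
\[
\int\langle X-\omega,Y\rangle
=\int\big\langle(X-\xi)+(\alpha-\omega)+df^{t},Y\big\rangle-\int(f-f^{t})\dv Y .
\]
The first integral on the right tends to zero, since $|X-\xi|\leq\delta\to0$. The
second is at most $t\int|\dv Y|$ in absolute value, and $t$ is arbitrary. Thus
$X\to\omega$ in the sense of distributions. Since $\limsup\|X\|\leq\|\omega\|$ by
\eqref{energy}, the convergence is strong in $L^{2}$. The last assertion follows
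from $\big|\,|X|^{\beta}-|\omega|^{\beta}\big|\leq|X-\omega|^{\beta}$.
\end{proof}

It remains to control the error $E$. For $L\geq2$ and $0<\eta\leq1$ set
\begin{equation}\label{ell}
R=4L,\qquad\ell=\max\Big\{\eta,\,\min\Big\{L,\,2L-\frac{r}{2}\Big\}\Big\},\qquad
\chi=\ell-\eta .
\end{equation}
Then $\chi$ has compact support in $B_{R}$, it equals $L-\eta$ on $B_{2L}$, and
$|\nabla\chi|=|\nabla\ell|\leq\frac{1}{2}$. Since $\theta=\sigma(f)/\ell$
satisfies $|\theta|\chi\leq1$, we get
\begin{equation}\label{Ew}
E\leq\tfrac{9}{4}\|w\|^{2}.
\end{equation}
The next lemma bounds $\|w\|$ independently of $L$. For $n\geq5$ this follows
from \eqref{energy}. For $n=3,4$ the required power of $m$ is too low to be
controlled by \eqref{energy}, and the curvature hypothesis is used.

\begin{lem}\label{bound}
Assume either that $n\geq5$ and $p=\frac{2}{n-3}$, or that $n\in\{3,4\}$, $p=1$
and $M$ satisfies the hypotheses of Theorem \ref{main}. Let $\|\alpha\|\leq1$,
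$0<\delta\leq1$ and $L\geq2$. Then one can choose $\mu,\eta,\tau\in(0,\delta]$ so
that the solution given by Lemma \ref{exist} with the data \eqref{ell} satisfies
\[
\|w\|^{2}\leq C/\delta .
\]
Here $C=3$ if $n\geq5$, and $C$ depends only on $n$ and $a$ if $n\in\{3,4\}$.
\end{lem}

\begin{proof}
Choose $\mu\leq\delta$ with $\mu\,\vol(B_{R})\leq1$.

Suppose first that $n\geq5$, and take $\eta=\tau=\delta$. Here
$2\beta=1+\frac{1}{1+p}$. Where $s\leq\mu$ we have $w^{2}\leq m\leq\mu$. Where
$s>\mu$ we have $m\leq2s^{1+p}\delta^{-p}$ by \eqref{c1}, so that
$w^{2}=m\cdot m^{1/(1+p)}\leq2ms/\delta$. Now \eqref{energy} gives
$\|w\|^{2}\leq1+2/\delta\leq3/\delta$.

Suppose from now on that $n\in\{3,4\}$. Put $k=4\beta-2\in\{0,\frac{2}{3}\}$, so
that $w^{2}=m^{1+k/2}$. By \eqref{cacc} and \eqref{Ew} we have
$\|\chi\nabla w\|\leq5(1-a\beta)^{-1}\|w\|$. Also
$w|\nabla\log s|\leq2|\nabla w|$. Hence, whatever $\eta$ and $\tau$ are,
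\begin{equation}\label{logs}
\int_{\{s>0\}}\chi^{2}w^{2}|\nabla\log s|^{2}\leq C_{0}\|w\|^{2},\qquad
C_{0}=100(1-a\beta)^{-2}.
\end{equation}
Let $\epsilon=1/(8C_{0})$. By dominated convergence we can choose
$\eta\leq\delta$ with $\int_{B_{R}}(\eta/\ell)^{2}\leq1$. Finally let
$\tau=\epsilon\mu\eta$.

\emph{Step 1: a test function.} On $B_{R}$ define
\[
S=\min\{\max\{s,\mu\},\delta\},\qquad h=|\alpha|+\mu,\qquad z=|f|/\ell .
\]
Then $\|h\|\leq2$ and $f_{\nu}=s-\langle\alpha,\nu\rangle\geq S-h$. Let $Z$ be
the truncation of $f/\ell$ to $[-\delta,\delta]$, and put
\[
\Theta=\ell Z\max\{|Z|,\epsilon S\}^{k-1}=
\begin{cases}
f\,(\epsilon S)^{k-1} & \text{if }z\leq\epsilon S,\\
\sgn(f)\,|f|^{k}\ell^{1-k} & \text{if }\epsilon S<z<\delta,\\
\sgn(f)\,\delta^{k}\ell & \text{if }z\geq\delta .
\end{cases}
\]
This function is locally Lipschitz, and $|\Theta|\leq\delta^{k}\ell$. We claim
that almost everywhere on $\{s>0\}$
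\begin{equation}\label{D}
D:=\Theta_{\nu}+\frac{\sigma(f)\Theta}{\ell}
\geq\frac{1}{2}S^{k}-\frac{1}{\epsilon}S^{k-1}h
-\frac{\epsilon}{2}S^{k}\ell^{2}|\nabla\log S|^{2}.
\end{equation}
Where $z\leq\epsilon S$ we discard $\sigma(f)\Theta\geq0$ and find
\[
D\geq(\epsilon S)^{k-1}(S-h)-(\epsilon S)^{k}\ell|\nabla\log S| .
\]
This implies \eqref{D}, because
$2\epsilon^{k}\ell|\nabla\log S|\leq\epsilon^{k-1}+\epsilon^{k+1}\ell^{2}|\nabla\log S|^{2}$
and $1\leq\epsilon^{k-1}\leq\epsilon^{-1}$. In the other two regions
$|f|>\epsilon\mu\eta=\tau$, so $\sigma(f)=\sgn(f)$. Where $\epsilon S<z<\delta$,
the bound $|\nabla\ell|\leq\frac{1}{2}$ gives
\[
D\geq kz^{k-1}(S-h)+\tfrac{1}{2}z^{k}
\geq\tfrac{1}{2}\left(kz^{k-1}S+(1-k)z^{k}\right)-(\epsilon S)^{k-1}h,
\]
and $kz^{k-1}S+(1-k)z^{k}\geq S^{k}$ by concavity of $z\mapsto z^{k}$. Where
$z\geq\delta$ we have $D\geq\frac{1}{2}\delta^{k}\geq\frac{1}{2}S^{k}$. The claim
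is proved.

\emph{Step 2: integration.} Let $\zeta=\chi/\ell=1-\eta/\ell$. Then
$|\nabla\zeta|\leq\eta/(2\ell^{2})$ and $1-\zeta^{2}\leq2\eta/\ell$. Moreover
$\int m\,\eta/\ell\leq1$, because $\|m\|\leq1$. Testing \eqref{pde} with
$\zeta^{2}\Theta$ gives
\[
\int m\zeta^{2}D=-2\int m\zeta\Theta\zeta_{\nu}\leq\delta^{k},
\]
and we also have $\int(1-\zeta^{2})mS^{k}\leq2\delta^{k}$. By \eqref{D}, the
finite number $I=\int_{B_{R}}mS^{k}$ therefore satisfies
\begin{equation}\label{I}
I\leq4\delta^{k}+\frac{2}{\epsilon}\int mS^{k-1}h
+\epsilon\int\chi^{2}mS^{k}|\nabla\log S|^{2}.
\end{equation}

\emph{Step 3: absorbing the errors.} By \eqref{c1}, $m\leq2S^{2}/\delta$ on
$\{s<\delta\}$ and $m\geq\delta/2$ on $\{s\geq\delta\}$. So $\delta^{k/2}w^{2}$
is at most $2mS^{k}$ on the first set and at most $2\delta^{k-1}m^{2}$ on the
second. Thus
\begin{equation}\label{wI}
\delta^{k/2}\|w\|^{2}\leq2I+2\delta^{k-1}.
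\end{equation}
The gradient of $S$ vanishes almost everywhere outside $\{\mu<s<\delta\}$. On
that set $S=s$ and $m\geq S^{2}/(2\delta)$, so $mS^{k}\leq2\delta^{k/2}w^{2}$. By
\eqref{logs} and \eqref{wI}, the last term of \eqref{I} is at most
\[
2\epsilon C_{0}\,\delta^{k/2}\|w\|^{2}\leq\tfrac{1}{2}\left(I+\delta^{k-1}\right).
\]
Next, $S=\delta$ on $\{s\geq\delta\}$ and $mS^{k-2}\leq2\delta^{k-1}$ on
$\{s<\delta\}$. The Cauchy-Schwarz inequality on each set gives
\[
\int mS^{k-1}h\leq2\delta^{k-1}+2\left(2\delta^{k-1}I\right)^{1/2}.
\]
Hence \eqref{I} becomes $I\leq C\delta^{k-1}+C(\delta^{k-1}I)^{1/2}$, and so
$I\leq C\delta^{k-1}$, with constants depending only on $C_{0}$. By \eqref{wI} we
conclude that $\|w\|^{2}\leq C\delta^{k/2-1}\leq C/\delta$.
\end{proof}

These four lemmas give the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose there is $\omega\in\Ha(M)$ with $\|\omega\|=1$. For $j\geq2$ apply Lemma
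\ref{bound} with
\[
\alpha=\omega,\qquad\delta_{j}=j^{-3},\qquad L_{j}=j^{2},
\]
and put $\phi_{j}=\chi_{j}w_{j}/L_{j}$. Since $\delta_{j}L_{j}\to0$ and
$\chi_{j}/L_{j}\to1$ locally uniformly, Lemma \ref{converge} shows that
$\phi_{j}\to|\omega|^{\beta}$ in $L_{\mathrm{loc}}^{2}$. By \eqref{Ew} and Lemma
\ref{bound}, the error associated with the cutoff $\chi_{j}/L_{j}$ satisfies
\begin{equation}\label{Ej}
E_{j}\leq\frac{C}{\delta_{j}L_{j}^{2}}=\frac{C}{j}.
\end{equation}
Thus $\|\nabla\phi_{j}\|\to0$ by \eqref{cacc}. It follows that $|\omega|$ is a
positive constant, and $M$ has finite volume.

We finish as in \cite{V}. The Bochner formula gives
$\ric(\omega,\omega)=-|\nabla\omega|^{2}\leq0$, so $q\geq0$. Since the volume is
finite, inserting standard cutoff functions in \eqref{wpi} gives $q\equiv0$, and
so $\ric\geq0$. But a complete non-compact manifold with $\ric\geq0$ has infinite
volume \cite{Y}, a contradiction.
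\end{proof}

\begin{proof}[Proof of Theorem \ref{lambda}]
The manifold is non-compact because $\lambda_{1}(M)>0$. Put
$a'=a+b/\lambda_{1}(M)$, so that $a'<\frac{n-1}{n-2}$. The function
$q'=(aq+b)/a'$ is a convex combination of $q$ and $\lambda_{1}(M)$, so
\eqref{wpi} holds with weight $q'$. Since $\ric\geq-a'q'$, Theorem \ref{main}
applies.
\end{proof}

At the optimal constant \eqref{cacc} is no longer available. In cases (ii) and
(iii) of Theorem \ref{split} we replace Lemma \ref{bound} by the following
$L^{1}$ estimate, which is of the type used by Brezis and Strauss \cite{BS}.

\begin{lem}\label{bound2}
In Lemma \ref{exist} let $\ell\equiv L$ be constant. Put $Y=c(|\alpha|)\alpha$
and $J=\int_{B_{R}}|\dv Y|$. If $2\tau J\,\vol(B_{R})\leq1$, then
\[
\|w\|^{2}\leq1+\|\alpha\|^{2}+LJ+\int_{B_{R}}|Y| .
\]
\end{lem}

\begin{proof}
Subtract $\dv Y$ from both sides of \eqref{pde} and test with $\sigma(f)$. This
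gives
\[
\frac{1}{\tau}\int_{\{|f|<\tau\}}\langle X-Y,\xi-\alpha\rangle
+\frac{1}{L}\int m\,\sigma(f)^{2}=\int\sigma(f)\dv Y\leq J .
\]
At each point $X-Y=P(\xi-\alpha)$, where $P$ is the average of the differential
of $\xi\mapsto X$ along the segment from $\alpha$ to $\xi$. As $P$ is symmetric
with eigenvalues in $(0,2]$, we have
$|X-Y|^{2}\leq2\langle X-Y,\xi-\alpha\rangle$. Therefore
\[
\int_{\{|f|\geq\tau\}}m\leq LJ,\qquad
\int_{\{|f|<\tau\}}|X-Y|\leq\left(2\tau J\,\vol(B_{R})\right)^{1/2}\leq1 .
\]
So $\int m\leq1+LJ+\int_{B_R}|Y|$. The lemma follows from $w^{2}\leq m+m^{2}$ and
\eqref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Let $Q(\phi)=\int_{M}(|\nabla\phi|^{2}-q\phi^{2})\geq0$. Since
$\beta\,\ric\geq-q$, the left side of \eqref{b1} is at least $Q(\phi)$.

\emph{Step 1.} We find a non-zero $\omega\in\Ha(M)$ and compactly supported
$\phi_{j}\in W^{1,2}$ such that
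\begin{equation}\label{null}
\phi_{j}\to|\omega|^{\beta}\ \text{ in }L_{\mathrm{loc}}^{2},\qquad Q(\phi_{j})\to0 .
\end{equation}

In case (i) take the sequence constructed in the proof of Theorem \ref{main}. For
$n\geq5$ its convergence and the bound \eqref{Ej} use no curvature hypothesis.
Since $n\geq6$, we have $p=\frac{2}{n-3}<1$, and Lemma \ref{bochner} gives
$Q(\phi_{j})\leq\frac{2}{1-p}E_{j}\to0$.

In the other two cases we use
\[
\ell\equiv L\geq4,\qquad R=L^{2},\qquad\chi=\min\{1,(3-4r/R)_{+}\},\qquad\phi=\chi w,
\]
so that $|\nabla\chi|\leq4L^{-2}$ and $E\leq4L^{-2}\|w\|^{2}$. Once $\alpha$,
$p$, $\delta$ and $L$ are chosen, we take $\mu\leq\delta$ with
$\mu\,\vol(B_{R})\leq1$, and then $\tau\leq\delta$ as in Lemma \ref{bound2}.

In case (ii) let $\ric\geq-K$ with $K\geq0$, and take $\omega\in\Ha(M)$ with
$\|\omega\|=1$. Integrating the Bochner formula against cutoff functions shows
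that $\nabla\omega\in L^{2}$. Hence, by dominated convergence,
\[
\gamma(\delta):=\delta^{1/2}+\int_{M}|\omega|\,|\nabla\omega|
\left(1+|\omega|^{2}/\delta^{2}\right)^{-3/2}\to0\qquad\text{as }\delta\to0 .
\]
Take $\alpha=\omega$, $p=1$ and $L=\gamma(\delta)^{1/2}/\delta$, and let
$\delta\to0$ along a sequence. Then $\delta L\to0$ and
$\delta L^{2}\geq\delta^{-1/2}\to\infty$. In particular Lemma \ref{converge}
gives $\phi\to|\omega|^{\beta}$. For $p=1$ we have $c(s)\leq(s+\mu)/\delta$ and
$c'(s)\leq\delta^{2}(s^{2}+\delta^{2})^{-3/2}$. As
$|\dv Y|\leq c'(|\omega|)|\omega||\nabla\omega|$, it follows that
$\int_{B_{R}}|Y|\leq2/\delta$ and $J\leq\gamma(\delta)/\delta$. By Lemma
\ref{bound2},
\[
\frac{\|w\|^{2}}{L^{2}}\leq\frac{2}{L^{2}}+\gamma(\delta)^{1/2}+\frac{2}{\delta L^{2}}\to0 .
\]
Inequality \eqref{b1} and $\ric\geq-K$ give $\|\nabla\phi\|\leq C\|w\|$ with
$C=C(K)$. Applying \eqref{b1} once more, we get
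$Q(\phi)\leq(4+8C)L^{-2}\|w\|^{2}\to0$.

In case (iii) let $U_{0},U_{1}$ be two non-parabolic ends with respect to a
smooth compact domain. Let $v$ be a smooth function, locally constant outside
this domain, with $v=i$ on $U_{i}$. Let $\omega$ be the $L^{2}$ projection of
$dv$ onto the orthogonal complement of $dC_{c}^{\infty}(M)$. Then
$\omega\in\Ha(M)$, and $\omega$ is the $L^{2}$ limit of compactly supported
closed forms $\alpha_{j}=d(v-v_{j})$ with $v_{j}\in C_{c}^{\infty}(M)$. As in
\cite{LT}, $\omega\neq0$. Indeed, otherwise $\int_{U_{i}}|dv_{j}|^{2}\to0$, and
non-parabolicity forces $v_{j}\to0$ in $L_{\mathrm{loc}}^{2}(U_{i})$. Then
$v-v_{j}\to i$ locally on $U_{i}$ while $\|d(v-v_{j})\|\to0$. This contradicts
the Poincar\'e inequality on a compact connected domain meeting both ends.

Take $p=0$, so that $Y=\alpha_{j}$. Choose $L_{j}\to\infty$ so fast that
\[
L_{j}^{-1}\int_{M}\left(|\alpha_{j}|+|\dv\alpha_{j}|\right)\to0,
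\]
and let $\delta_{j}=L_{j}^{-2}$. Lemma \ref{bound2} gives $E_{j}\to0$, and Lemma
\ref{bochner} gives $Q(\phi_{j})\leq2E_{j}$. Together with Lemma \ref{converge}
this proves \eqref{null}.

\emph{Step 2.} For $\psi\in C_{c}^{\infty}(M)$, the Cauchy-Schwarz inequality for
the non-negative form $Q$ gives
\[
\Big(\int_{M}\phi_{j}(\Delta\psi+q\psi)\Big)^{2}\leq Q(\phi_{j})\,Q(\psi)\to0 .
\]
So the continuous function $u=|\omega|^{\beta}$ solves $\Delta u+qu=0$. By
elliptic regularity and the strong maximum principle, $u>0$. From now on let
$s=|\omega|$ and $\nu=\omega/s$. The Bochner formula turns the equation for $u$
into
\[
\Big(|\nabla\omega|^{2}-\frac{n}{n-1}|\nabla s|^{2}\Big)
+\Big(\ric(\nu,\nu)+\frac{q}{\beta}\Big)s^{2}=0 .
\]
We analyze this as in \cite[Lemma 4.1]{LW2}. The tensor $\nabla\omega$ is
symmetric and trace-free. So the first bracket equals $\beta|\nabla^{\top}s|^{2}$
plus the squared norm of the trace-free part of $\nabla\omega|_{\nu^{\perp}}$.
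The second bracket is non-negative by hypothesis. All these terms must vanish,
which gives
\[
\nabla^{\top}s=0,\qquad
\nabla\nu=-\frac{s_{\nu}}{(n-1)s}\,(g-\nu\otimes\nu),\qquad
\ric(\nu,\nu)=-\frac{q}{\beta}.
\]
In particular $\nu$ is closed, and $\nu=dt$ on the universal cover
$\widetilde{M}$. The flow of the complete unit field $\nabla t$ identifies
$\widetilde{M}$ with $\R\times\widetilde{N}$, where $\widetilde{N}=\{t=0\}$ is
connected and complete. We can write $s=\rho(t)^{1-n}$. The formula for
$\nabla\nu$ then shows that the metric is $dt^{2}+\rho(t)^{2}g_{\widetilde{N}}$.
For such a metric $\ric(\nu,\nu)=-(n-1)\rho''/\rho$, so $q=(n-2)\rho''/\rho$.
The condition $\ric\geq\ric(\nu,\nu)g$ is equivalent to
\begin{equation}\label{fiber}
\ric_{\widetilde{N}}\geq-(n-2)\rho^{2}(\log\rho)''\,g_{\widetilde{N}}
\qquad\text{for all }t .
\end{equation}

\emph{Step 3.} A deck transformation preserves $dt$ and $s$, so it translates $t$
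by some number $T$ with $\rho(t+T)=\rho(t)$. Suppose $T\neq0$. If $\rho$ is not
constant, then $(\log\rho)''<0$ somewhere, and $\widetilde{N}$ is compact by
\eqref{fiber} and Myers' theorem. As $[0,|T|]\times\widetilde{N}$ projects onto
$M$, this contradicts non-compactness. If $\rho$ is constant, then $\ric\geq0$
and $M$ has finite volume, contradicting \cite{Y}.

Hence $t$ descends to $M$, and $M=\R\times N$ with metric
$dt^{2}+\rho(t)^{2}g_{N}$. We have
$\vol(N)\int_{\R}\rho^{1-n}\,dt=\|\omega\|^{2}<\infty$. Finally, if $N$ is
non-compact then $\R\times N$ has only one end, so $N$ is compact in case (iii).
\end{proof}

\begin{rem}\label{sharp}
Conversely, take a warped product $\R\times N$ with $N$ complete of finite
volume, such that \eqref{fiber} holds and $\int_{\R}\rho^{1-n}\,dt<\infty$. Put
$q=(n-2)\rho''/\rho$. The positive function $\rho^{2-n}$ solves $\Delta u+qu=0$,
so \eqref{wpi} holds. Moreover $\ric\geq-\frac{n-1}{n-2}q$ and
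$\rho^{1-n}dt\in\Ha(M)$. The example $\rho=\cosh t$, $N=\mathbb{S}^{n-1}$,
$q=n-2$ of \cite{W,LW1} shows that the constant in Theorem \ref{main} is optimal.
\end{rem}

For constant weights we obtain the following statement. It is due to X.~Wang
\cite{W} for conformally compact manifolds, and to Li and Wang \cite{LW1} for
manifolds with two ends of infinite volume.

\begin{cor}\label{cosh}
Let $M^{n}$, $n\geq3$, be complete, with $\ric\geq-(n-1)$ and
$\lambda_{1}(M)\geq n-2$. Then either $\Ha(M)=0$, or $M=\R\times N$ with metric
$dt^{2}+\cosh^{2}t\,g_{N}$, where $N$ is complete, has finite volume and
satisfies $\ric_{N}\geq-(n-2)$.
\end{cor}

\begin{proof}
If $\Ha(M)\neq0$, apply Theorem \ref{split}(ii) with $q=n-2$. A positive solution
of $\rho''=\rho$ with $\int_{\R}\rho^{1-n}\,dt<\infty$ is a multiple of a
translate of $\cosh t$. The bound on $\ric_{N}$ is \eqref{fiber}.
\end{proof}

\section{Applications to $\delta$-stable hypersurfaces}

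Let $M^{n}$, $n\geq3$, be a connected two-sided immersed hypersurface in
$\overline{M}^{n+1}$, with unit normal $\mathbf{n}$ and shape operator $A$. In
this section $\delta>0$ denotes a stability constant: $M$ is called
$\delta$-stable if \eqref{wpi} holds with
\[
q=\delta\left(|A|^{2}+\overline{\ric}(\mathbf{n},\mathbf{n})\right).
\]
Ordinary stability is the case $\delta=1$. As in \cite{V}, for orthonormal
vectors $v,v'$ we write
\[
\overline{\biric^{a}}(v,v')=\overline{\ric}(v,v)+a\,\overline{\ric}(v',v')-\overline{K}(v,v'),
\]
where $\overline{K}$ is the ambient sectional curvature.

Vieira \cite[Section 3]{V}, extending results of Palmer, Miyaoka and Tanno,
proved the following theorem for $\delta=1$ and $a<\frac{n}{n-1}$. We use his
reduction to an intrinsic statement.

\begin{thm}\label{hyp}
Let $M^{n}$ be a complete non-compact $\delta$-stable hypersurface in a manifold
with $\overline{\biric^{a}}\geq-b$, where $b\geq0$ and
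$a<\delta\,\frac{n-1}{n-2}$. Assume either that $a\geq\frac{\sqrt{n-1}}{2}$, or
that $M$ is minimal and $a\geq\frac{n-1}{n}$. If $b=0$, then $\Ha(M)=0$. If $b>0$
and $\Ha(M)\neq0$, then
\[
\lambda_{1}(M)\leq\frac{b}{\frac{n-1}{n-2}-\frac{a}{\delta}} .
\]
\end{thm}

\begin{proof}
For a unit tangent vector $v$, the Gauss equation reads
\[
\ric(v,v)=\overline{\ric}(v,v)-\overline{K}(v,\mathbf{n})
+\big\langle\big((\tr A)A-A^{2}\big)v,v\big\rangle .
\]
In terms of the principal curvatures $\kappa_{i}$, the eigenvalues of
$(\tr A)A-A^{2}$ are $\kappa_{i}\sum_{j\neq i}\kappa_{j}$. By the Cauchy-Schwarz
inequality they are at least $-\frac{\sqrt{n-1}}{2}|A|^{2}$. If $M$ is minimal,
they equal $-\kappa_{i}^{2}\geq-\frac{n-1}{n}|A|^{2}$. In both cases
$\ric\geq-\frac{a}{\delta}q-b$, and we apply Theorem \ref{main} or Theorem
\ref{lambda}.
\end{proof}

Choosing $a=\frac{n-1}{n}$ and $b=0$ gives the next result.

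\begin{cor}
A complete non-compact $\delta$-stable minimal hypersurface $M^{n}$, with
$\delta>\frac{n-2}{n}$, in a manifold of non-negative sectional curvature has
$\Ha(M)=0$. In particular it has at most one non-parabolic end.
\end{cor}

The theorem of \cite{V} gives this conclusion for
$\delta>\frac{(n-1)^{2}}{n^{2}}$. Our range is optimal, because the catenoid in
$\R^{n+1}$ has two non-parabolic ends and is $\frac{n-2}{n}$-stable, as Tam and
Zhou showed \cite{TZ}.

Cao, Shen and Zhu \cite{CSZ} showed that complete stable minimal hypersurfaces in
$\R^{n+1}$ are connected at infinity. Cheng and Zhou \cite{CZ} proved that an
$\frac{n-2}{n}$-stable one has one end or is a catenoid, provided that
$\sup_{B_{R}}|A|$ is $o(R^{(n-3)/2})$ for $n\geq4$ and $o(\log R)$ for $n=3$.
They asked whether this growth condition can be removed. The question is recorded
in \cite{CMMR}, where it is answered for $n=3$; see also \cite{MP}. Theorem
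\ref{split} answers it for all $n\geq3$.

\begin{thm}\label{catenoid}
A complete $\frac{n-2}{n}$-stable minimal hypersurface $M^{n}$ in $\R^{n+1}$,
$n\geq3$, either has one end or is a catenoid.
\end{thm}

\begin{proof}
Here $q=\frac{n-2}{n}|A|^{2}$ and
$\ric\geq-\frac{n-1}{n}|A|^{2}=-\frac{n-1}{n-2}q$. Suppose $M$ has at least two
ends. Every end of a complete minimal hypersurface in $\R^{n+1}$, $n\geq3$, is
non-parabolic \cite{CSZ}, so Theorem \ref{split}(iii) applies. It gives
\[
|A\partial_{t}|^{2}=-\ric(\partial_{t},\partial_{t})
=(n-1)\frac{\rho''}{\rho}=\frac{n-1}{n}|A|^{2}.
\]
Since $\rho>0$ and $\int_{\R}\rho^{1-n}\,dt<\infty$, the function $\rho$ is not
affine, so $A\not\equiv0$. Where $A\neq0$, equality holds in
$\kappa_{i}^{2}\leq\frac{n-1}{n}|A|^{2}$ for some $i$. Hence the other $n-1$
principal curvatures are equal and non-zero.

We conclude as in \cite{CZ}. By do Carmo and Dajczer \cite[Theorem 4.2 and
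Corollary 4.4]{dCD}, a minimal hypersurface in $\R^{n+1}$, $n\geq3$, with a
non-zero principal curvature of multiplicity $n-1$ is locally part of a catenoid.
By analyticity the whole of $M$ is mapped into one catenoid. As $M$ is complete,
this map is a Riemannian covering. The catenoid is simply connected for $n\geq3$,
so the map is an isometry.
\end{proof}

\end{document}
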